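\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\O{\mathcal O}
\def\p{\mathfrak p}
\def\P{\mathfrak P}
\def\d{\mathfrak d}
\def\FT{\mathcal F}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\FF{\mathbb F}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Orth}{O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[Invariants of Weil representations]{The Invariants of Weil
Representations over Number Fields in Arbitrary Genus}
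\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the invariants of the Weil representation of
$\Sp_{2g}(\O_K)$ attached to a finite quadratic module, for every
number field $K$ and every genus $g$.

There are three parts. First, we construct at each prime of $K$ a finite
list of fundamental invariants, given by closed formulas which also hold
at the primes above $2$. Secondly, we show that all invariants are linear
combinations of vectors induced from these. This yields spanning sets for
the Jacobi forms of singular weight of any degree over any totally real
field. Finally, we describe all one--dimensional subrepresentations.
\end{abstract}
\maketitle

\subsection*{Introduction}
Weil \cite{We} introduced his representation of the symplectic group in
order to explain the transformation laws of theta functions. For a finite
quadratic module $D$ over the ring of integers $\O_K$ of a number field,
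it is an action of $\Sp_{2g}(\O_K)$, or of a double cover, on the
functions on $D^g$. Its invariants describe the Jacobi forms of singular
weight. The problem of finding them, and of deciding which $D$ have any,
was brought forward by Skoruppa \cite{Sk1,Sk2}.

If $D$ has a self--dual isotropic submodule, the invariants are spanned
by characteristic functions of such submodules. This follows from the
work of Nebe, Rains and Sloane on self--dual codes \cite{NRS1,NRS2}, see
\cite{Sk1}. Many modules without such a submodule have invariants as
well. For $\SL_2(\Z)$ these were studied by Ehlen and Skoruppa \cite{ES}
and then determined by M\"uller and Scheithauer \cite{MS}, who showed by
an analysis of Jordan decompositions that they are induced from five
families of fundamental invariants. Over number fields, Boylan \cite{Bo}
found the one--dimensional subrepresentations for cyclic $D$ in genus
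one. To our knowledge the problem for general $D$ has remained open both
for $K\neq\Q$ and for $g>1$.

In this paper we solve it for all $K$, $g$ and $D$. The question is local.
At a prime $\p$, a module with a non--zero invariant has a {\em type}
$(\chi,\gamma)$, where $\chi$ is a character of the local units with
$\chi^2=1$ and $\gamma$ is a square root of $\chi(-1)$. For each type we
write down one module and one invariant. The type $(1,1)$ gives the zero
module, and the type $(1,-1)$ gives the non--split quadratic space of
dimension $2g+2$ over the residue field. If $\chi\ne1$, the module is built
from the norm form of a ramified quadratic extension and $g$ hyperbolic
planes, and the invariant is the value of $\chi$ on a $g\times g$ minor.
These are Propositions \ref{unramprop} and \ref{ramprop}.

The main result is Theorem \ref{globalthm}. The invariants of $D$ are
spanned by the vectors induced from those subquotients $H^\perp/H$ whose
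primary components are on this list. In particular $D$ has a non--zero
invariant if and only if it has such a subquotient. The application to
Jacobi forms is Corollary \ref{jacobicor}, and the remaining
one--dimensional subrepresentations are given by Theorem \ref{charthm}.

The proof uses no classification of quadratic modules, which is what
makes ramified primes above $2$ accessible. We pair a given invariant with
the fundamental invariant of the same type. The types cancel, so that the
theorem of Nebe, Rains and Sloane applies to the doubled module. Doubling
as a way of studying intertwiners goes back to Howe \cite{Ho}. Over finite
fields, isotropic subspaces are used as intertwiners in \cite{GNW,MG}.
The notion of a fundamental invariant is due to \cite{MS}.

Here is the plan of the paper. Section 1 contains the definitions, the
notion of type and the result we need from \cite{NRS1,NRS2}. The
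fundamental invariants are constructed in Section 2. In Section 3 we prove
the classification and draw its consequences. Section 4 treats
non--trivial characters.

\section{The Weil representation}
We start by fixing conventions and recording how an invariant transforms.
Throughout $g\geq1$.

\subsection{Basic definitions}
Let $K$ be a number field with different $\d$, and let $\psi$ be the
character $t\mapsto\exp(2\pi i\Tr_{K/\Q}t)$ of $K/\d^{-1}$.

\begin{df}
A {\it finite quadratic module} is a finite $\O_K$--module $D$ with a map
$Q:D\to K/\d^{-1}$ such that $Q(ax)=a^2Q(x)$ for $a\in\O_K$ and such that
$B(x,y)=Q(x+y)-Q(x)-Q(y)$ is $\O_K$--bilinear and non--degenerate.

A submodule $H$ is {\it isotropic} if $Q$ vanishes on it, and
{\it self--dual} if $H=H^\perp$. A tuple $x=(x_1,\dots,x_g)\in D^g$ is
isotropic if its span is. We write $D^-$ for $(D,-Q)$.
\end{df}

Let $\C[D^g]$ be the space of complex functions on $D^g$. For a symmetric
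$g\times g$ matrix $b$ over $\O_K$ and for $1\leq i\leq g$ we have the
unitary operators
\begin{align}
T_bf(x)&=\psi\Big(\sum_ib_{ii}Q(x_i)+\sum_{i<j}b_{ij}B(x_i,x_j)\Big)f(x),\\
\FT_if(x)&=|D|^{-1/2}\sum_{y\in D}\psi(-B(x_i,y))
f(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_g).
\end{align}
The full Fourier transform is $\FT=\FT_1\cdots\FT_g$. Isometries of $D$
commute with all of these operators.

\begin{df}
Let $W_g(D)$ be the group generated by all $T_b$ and $\FT^{-1}T_b\FT$. Its
fixed space in $\C[D^g]$ is the space of {\it invariants} $\Inv_g(D)$.
\end{df}

\begin{rmk}\label{supportrem}
Two comments on this definition are in order.
\begin{enumerate}
\item The generators are the operators by which the upper and lower
unipotent block matrices act in the Weil representation. These matrices
generate $\Sp_{2g}(\O_K/\mathfrak a)$ for every non--zero ideal
$\mathfrak a$. So this is the usual notion of invariant, phrased without
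normalizing constants or a metaplectic cover.
\item If $\psi(at)=1$ for all $a\in\O_K$, then $t=0$ in $K/\d^{-1}$. Hence
$f$ is invariant if and only if both $f$ and $\FT f$ are supported on
isotropic tuples.
\end{enumerate}
\end{rmk}

\subsection{Localization}
The module $D$ is the orthogonal sum of its primary components $D_\p$. A
tuple is isotropic exactly when its components are, and $\FT$ is the
tensor product of the local transforms. By Remark \ref{supportrem}
\begin{equation}\label{tensoreq}
\Inv_g(D)=\bigotimes_\p\Inv_g(D_\p).
\end{equation}

\begin{nota}
Except in \S\ref{globalpar} and \S\ref{jacobipar} we work at one prime. We
let $F=K_\p$, with ring of integers $\O$, maximal ideal $\p=(\pi)$ and
residue field $k$ of order $q$. After rescaling by a generator of the
local different, $Q$ takes values in $F/\O$ and $\psi$ is a character of
$F/\O$ which is non--trivial on $\p^{-1}/\O$. The group $\GL_g(\O)$ acts
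on $D^g$ from the right.
\end{nota}

\subsection{The type of an invariant}
For $a\in\O^*$ set $\gamma_a=|D|^{-1/2}\sum_{y\in D}\psi(aQ(y))$.

\begin{df}
A {\it type} is a pair $(\chi,\gamma)$ consisting of a homomorphism
$\chi:\O^*\to\{\pm1\}$ and a complex number $\gamma$ with
$\gamma^2=\chi(-1)$.
\end{df}

There are $2[\O^*:\O^{*2}]$ types. This number is $4$ if $q$ is odd and
$2^{[F:\Q_2]+2}$ if $q$ is even.

\begin{prop}\label{typeprop}
Suppose $\Inv_g(D)\neq0$. Then $\chi(a)=\gamma_a/\gamma_1$ and
$\gamma=\gamma_1$ form a type, called the type of $D$. Every invariant $f$
satisfies
\begin{equation}\label{typeeq}
\FT_if=\gamma f,\qquad f(xA)=\chi(\det A)f(x)\quad(A\in\GL_g(\O)).
\end{equation}
\end{prop}

\begin{proof}
Fix $i$. Let $t_a$ be multiplication by $\psi(aQ(x_i))$ and let $m_a$ be
the substitution $x_i\mapsto ax_i$. For a unit $a$, completing the square
shows that $\FT_i^{-1}t_{-1/a}\FT_i$ is convolution in $x_i$ with
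$\overline{\gamma_a}\,|D|^{-1/2}\psi(aQ(\,\cdot\,))$. Expanding
$Q(x-y)=Q(x)+Q(y)-B(x,y)$ we get
\begin{equation}\label{bruhateq}
\FT_i^{-1}t_{-1/a}\FT_i=\overline{\gamma_a}\;t_a\,m_a\,\FT_i\,t_a.
\end{equation}
In particular $|\gamma_a|=1$. The left side equals $\FT^{-1}t_{-1/a}\FT$,
so it fixes $f$, as does $t_a$. Thus $m_a\FT_if=\gamma_af$. This gives
$\FT_if=\gamma f$ and $m_af=\chi(a)f$. Taking $f\neq0$ we see that $\chi$
is a character. It is trivial on squares because $\gamma_{a^2}=\gamma_1$,
and $\FT_i^2=m_{-1}$ gives $\gamma^2=\chi(-1)$.

For $j\neq i$, conjugation by $\FT_i$ turns multiplication by
$\psi(bB(x_i,x_j))$ into the substitution $x_i\mapsto x_i+bx_j$. This
substitution therefore fixes $f$. Elementary and diagonal matrices
generate $\GL_g(\O)$, and (\ref{typeeq}) follows.
\end{proof}

\begin{rmk}\label{criterionrem}
Conversely, let $f$ be supported on isotropic tuples, transform under
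$\GL_g(\O)$ by a character and be an eigenvector of $\FT_1$. Permuting the
variables shows that $f$ is an eigenvector of every $\FT_i$. So $f$ is
invariant by Remark \ref{supportrem}.
\end{rmk}

\subsection{Isotropic induction}
If $H\subset D$ is isotropic, $H^\perp/H$ is a finite quadratic module of
order $|D|/|H|^2$. For a function $f$ on $(H^\perp/H)^g$ put
$$
\Ind_Hf(x)=\begin{cases}f(x\bmod H)&\text{if }x\in(H^\perp)^g,\\
0&\text{otherwise.}\end{cases}
$$
This map is injective and commutes with the $T_b$ and with $\GL_g(\O)$.
Summing first over the cosets of $H$ shows that it commutes with the
$\FT_i$. Hence it maps invariants to invariants of the same type.

\begin{df}
A function $f$ on $D^g$ is {\it primitive} if $\sum_{y\in x+H^g}f(y)=0$
for every isotropic submodule $H\neq0$ and every $x\in(H^\perp)^g$.
\end{df}

It is enough to check this for simple $H$, since a coset of $H^g$ is a
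union of cosets of $H_0^g$ for any $H_0\subset H$.

\subsection{Self--dual submodules}
\begin{thm}\label{NRSthm}
\cite[Theorem 3.5]{NRS1}, \cite[Theorem 5.5.7]{NRS2}
Let $\Phi\in\C[D^g]$ be fixed by all $T_b$, by $\GL_g(\O)$ and by all
$\FT_i$. Then $\Phi$ is a linear combination of the characteristic
functions of the sets $L^g$, where $L\subset D$ is self--dual and
isotropic.
\end{thm}

\begin{rmk}
The cited theorem says that for a form ring over a matrix ring of a finite
chain ring, the invariants of the Clifford--Weil group are spanned by the
weight enumerators of self--dual isotropic codes. We use it in degree one
for the ring $\mathrm{Mat}_g(\O/\mathrm{Ann}\,D)$ acting on $D^g$. The
bilinear form is the one defining $\FT$, the quadratic maps are those
defining the $T_b$, and the submodules are the $L^g$. The Clifford--Weil
group is generated by the $T_b$, by $\GL_g(\O)$ and by partial Fourier
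transforms attached to idempotents. Every idempotent is conjugate to a
diagonal one, so these transforms are products of the $\FT_i^{\pm1}$ and
elements of $\GL_g(\O)$.
\end{rmk}

\section{Fundamental invariants}
In this section we construct for each type a module and a non--zero,
integer valued, primitive invariant $\varphi$ which every isometry
preserves up to sign. For the type $(1,1)$ we take the zero module and
$\varphi=1$.

\subsection{The type $(1,-1)$}
Let $k'/k$ be the quadratic extension, with norm $N$, and set
$$
U_g=k^g\oplus k^g\oplus k',\qquad Q(u,v,w)=\pi^{-1}(N(w)-u\cdot v).
$$
By Witt's theorem an isotropic subspace $Y$ has dimension $s\leq g$, and
$Y^\perp/Y\cong U_{g-s}$. All Gauss sums $\gamma_a$ of $U_g$ equal $-1$,
because $N$ takes each non--zero value $q+1$ times. For an isotropic tuple
$x$ whose span has dimension $r$ put
\begin{equation}\label{unrameq}
\varphi(x)=\prod_{j=1}^{g-r}(1-q^j),
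\end{equation}
and put $\varphi(x)=0$ if $x$ is not isotropic.

\begin{prop}\label{unramprop}
The function (\ref{unrameq}) is a primitive invariant of type $(1,-1)$. It
is fixed by all isometries of $U_g$.
\end{prop}

\begin{proof}
Isometries and $\GL_g(\O)$ clearly fix $\varphi$. To see that
$\FT_1\varphi=-\varphi$, fix $x_2,\dots,x_g$. We may assume that their span
$Y$ is isotropic, say of dimension $g-m$ with $m\geq1$. As a function of
$x_1$, $\varphi$ is a multiple of $\Ind_Y(\iota-q^m\delta_0)$, where
$\iota$ is the characteristic function of $\{Q=0\}$ in $U_m$. Now
$\iota=q^{-1}\sum_{a\in k}\psi(aQ)$. For $a\neq0$ the Fourier transform of
$\psi(aQ)$ is $-\psi(-a^{-1}Q)$, and $|U_m|=q^{2m+2}$. So the transform of
$\iota$ is $q^m\delta_0-\iota+q^{-1}$, while that of $q^m\delta_0$ is the
constant $q^{-1}$. Thus $\iota-q^m\delta_0$ has eigenvalue $-1$, and Remark
\ref{criterionrem} applies.

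Let $H$ be an isotropic line and $x\in(H^\perp)^g$. If $x$ is not
isotropic, $\varphi$ vanishes on $x+H^g$. Otherwise $x$ and $H$ span an
isotropic space $X$ of dimension $s+1\leq g$. The tuples in $x+H^g$ whose
span has dimension $s$ correspond to the $q^s$ linear sections of
$X\to X/H$. The other $q^g-q^s$ tuples span $X$. So the sum of $\varphi$
over the coset is a multiple of $q^s(1-q^{g-s})+q^g-q^s=0$.
\end{proof}

\subsection{The ramified types}
Let $\chi\neq1$ have conductor $\p^n$, $n\geq1$. We regard $\chi$ as a
function on $\O/\p^n$ which vanishes on non--units. We fix a unit $a_0$
with
\begin{equation}\label{azeroeq}
a_0\equiv1\bmod\p^{n-1},\qquad\chi(a_0)=-1.
\end{equation}
Extend $\chi$ from $\O^*$ to a quadratic character $\tilde\chi$ of $F^*$.
By local class field theory $\ker\tilde\chi=N(E^*)$ for a ramified
quadratic extension $E/F$. If $\P$ is the maximal ideal of $\O_E$, the
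different of $E/F$ is $\P^n$ by the conductor--discriminant formula
\cite{Se}. In this section $N$ and $\Tr$ from now on refer to $E/F$.

\begin{lem}\label{normlem}
For $t\in\O/\p^n$ there are exactly $1+\chi(t)$ elements
$w\in\O_E/\P^n$ with $N(w)=t$.
\end{lem}

\begin{proof}
For $1\leq j\leq n$ both $\Tr$ and $N$ map $\P^j$ into $\p^j$. So $N$
induces a map $\O_E/\P^j\to\O/\p^j$. On units this is a homomorphism
between groups of the same order. As $N(\O_E^*)=\ker\chi$, it is bijective
for $j<n$, and for $j=n$ its image is $\ker\chi$. The case $j=n$ proves the
claim for units. The norm of a uniformizer of $E$ is a uniformizer of $F$.
Hence the case $j=n-i$ proves the claim for $t$ of valuation $0<i<n$, and
$N(w)=0$ forces $w=0$.
\end{proof}

Consider the lattice $\Lambda=\O^g\oplus\O^g\oplus\O_E$ with the quadratic
form
$$
P(u,v,w)=N(w)-u\cdot v
$$
and its bilinear form $\la\ ,\ \ra$. Let $e=(e_1,\dots,e_g)$ and
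$e'=(e'_1,\dots,e'_g)$ be the standard bases of the first two summands.
For $c\in\O^*$ we define
\begin{equation}
R_g=(\O/\p^n)^g\oplus(\O/\p^n)^g\oplus\O_E/\P^n,\qquad Q=c\,\pi^{-n}P.
\end{equation}
This is the quotient of $\Lambda$ by $\pi^n$ times its dual lattice. It is
therefore a finite quadratic module, and $\Orth(\Lambda)$ acts on it.

\begin{nota}
For a $g$--tuple $x$ let $U(x)$ and $V(x)$ be the $g\times g$ matrices
whose columns are the $u$-- and $v$--components of the $x_j$. For
$I\subset\{1,\dots,g\}$ let $s_I$ be the isometry which exchanges $u_i$ and
$v_i$ for $i\in I$, and put $U_I(x)=U(s_Ix)$. For an invertible matrix $A$
put $\ell_A(u,v,w)=(Au,{}^t\!A^{-1}v,w)$.

If $x\in(F\Lambda)^g$ spans a subspace on which $P=0$, and $U(x)=1$, let
$$
\nu_x:\quad e_i\mapsto x_i,\qquad e_i'\mapsto e_i',\qquad
w\mapsto w+\sum_i\la w,x_i\ra e_i'\quad(w\in E).
$$
This is a unipotent isometry. It lies in $\Orth(\Lambda)$ if
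$x\in\Lambda^g$.
\end{nota}

Let $\theta$ be the spinor norm on $\Orth(F\Lambda)$, normalized so that
the reflection in $y$ has spinor norm $P(y)$, see \cite[\S55]{OM}. We set
$\sigma=\tilde\chi\circ\theta$.

\begin{lem}\label{spinorlem}
We have $\sigma(\ell_A)=\tilde\chi(\det A)$. If $h\in\Orth(F\Lambda)$ and
$\det U_I(he)\neq0$, then $\sigma(h)=\tilde\chi(\det U_I(he))$.
\end{lem}

\begin{proof}
The first claim is the standard formula $\theta(\ell_A)=\det A$. The
character $\sigma$ is trivial on unipotent isometries, since these are
squares. It is trivial on $\Orth(E)$, since $P$ takes norms as values on
$E$. The stabilizer of $e$ is generated by isometries of these two kinds,
so $\sigma(h)$ only depends on $he$. Furthermore $s_I$ is a product of
reflections in vectors $e_i-e'_i$ with $P(e_i-e_i')=1$, so we may assume
$I=\emptyset$. With $A=U(he)$ and $x=\ell_A^{-1}he$ we then have
$he=\ell_A\nu_xe$, whence $\sigma(h)=\sigma(\ell_A)$.
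\end{proof}

\subsection{Frames}
\begin{df}
A {\it frame} is an isotropic tuple in $(R_g)^g$ which is linearly
independent over $\O/\p^n$.
\end{df}

\begin{lem}\label{framelem}
Let $x\in(R_g)^g$ be isotropic.
\begin{enumerate}
\item $x$ is a frame if and only if $\det U_I(x)$ is a unit for some $I$.
\item If $U(x)=1$, then $x$ is the image of $e$ under an element of
$\Orth(\Lambda)$ which fixes $e'$.
\item The frames form a single orbit of $\Orth(\Lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A unit minor implies independence. Conversely let $x$ be a frame.
Reduction modulo $\p$ and $\P$ maps $R_g$ onto $k^g\oplus k^g\oplus k$,
and $P$ becomes $w^2-u\cdot v$. The kernel of the reduction is killed by
$\p^{n-1}$. So the image of $x$ spans a $g$--dimensional space $X$ on which
this form vanishes.

We show by induction on $g$ that for any such $X$ one can choose one of
$u_i,v_i$ for each $i$ so as to get a coordinate system on $X$. Some $u_i$
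or $v_i$ is non--zero on $X$, since $u=v=0$ forces $w=0$. Say $u_1$ is.
Then $e_1'\notin X$, because $u_1=-\la\,\cdot\,,e_1'\ra$. Hence forgetting
$u_1$ and $v_1$ is injective on $X\cap\ker u_1$. The image has dimension
$g-1$ and the form vanishes on it, so the induction hypothesis applies.

(2) Lift the last components of the $x_i$ to $w_i\in\O_E$, and write
$V=V(x)$. Isotropy means that $V_{ii}\equiv N(w_i)$ and
$V_{ij}+V_{ji}\equiv\Tr(w_i\bar w_j)$ modulo $\p^n$. We can lift $V$ so
that these congruences become equalities. For the resulting lift $\tilde x$
of $x$ take $\nu_{\tilde x}$.

(3) By (1), applying some $s_I$ and some $\ell_A$ with $A\in\GL_g(\O)$
brings a frame into the form (2).
\end{proof}

\subsection{The ramified invariant}
For $x\in(R_g)^g$ we put
\begin{equation}\label{rameq}
\varphi(x)=\begin{cases}
\chi(\det U_I(x))&\text{if $x$ is isotropic and $\det U_I(x)$ is a unit,}\\
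0&\text{if $x$ is not a frame.}\end{cases}
\end{equation}
A frame is the reduction of $he$ for some $h\in\Orth(\Lambda)$, and then
$\varphi(x)=\sigma(h)$ by Lemma \ref{spinorlem}. So the choice of $I$ does
not matter, and
\begin{equation}\label{coveq}
\varphi(hxA)=\sigma(h)\chi(\det A)\varphi(x)\qquad
(h\in\Orth(\Lambda),\ A\in\GL_g(\O)).
\end{equation}

\begin{prop}\label{ramprop}
The function (\ref{rameq}) is a primitive invariant of type
$(\chi,\gamma)$, where
$$
\gamma=q^{-n/2}\sum_{u\in\O/\p^n}\chi(u)\psi(c\,\pi^{-n}u).
$$
Every isometry of $R_g$ multiplies it by $\pm1$. Both square roots of
$\chi(-1)$ occur as $c$ varies.
\end{prop}

\begin{proof}
{\em Invariance for $g=1$.} Here $\varphi(u,v,w)$ vanishes unless
$N(w)=uv$. In that case it is $\chi(u)$ if $u$ is a unit, $\chi(v)$ if $v$
is a unit, and zero if neither is. Lemma \ref{normlem} gives
$$
\sum_w\varphi(u,v,w)=\chi(u)+\chi(v).
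$$
Since $\chi$ has conductor $\p^n$, we have
$\sum_u\chi(u)\psi(c\pi^{-n}uv')=q^{n/2}\gamma\chi(v')$ for every
$v'\in\O/\p^n$. As $|R_1|=q^{3n}$, we obtain
\begin{align*}
\FT\varphi(u',v',0)&=q^{-3n/2}\sum_{u,v}(\chi(u)+\chi(v))\,
\psi(c\pi^{-n}(uv'+u'v))\\
&=\gamma\,(\chi(v')\delta_{u',0}+\chi(u')\delta_{v',0})
=\gamma\,\varphi(u',v',0).
\end{align*}
So $\Delta=\FT\varphi-\gamma\varphi$ vanishes where $w=0$. By
(\ref{coveq}) it transforms under $\Orth(\Lambda)$ by $\sigma$. For
$z\in\O_E$ the isometry $\nu_{(1,N(z),z)}$ changes $w$ into $w+uz$. Hence
$\Delta$ vanishes where $u$ is a unit, and by symmetry also where $v$ is a
unit. A point with $u,v\in\p$ is fixed by $\ell_{a_0}$, and
$\sigma(\ell_{a_0})=-1$. Thus $\Delta=0$.

{\em Invariance for all $g$.} By Remark \ref{criterionrem} we have to show
$\FT_1\varphi=\gamma\varphi$. Fix $x_2,\dots,x_g$. If they cannot be
completed to a frame, $\varphi$ vanishes for all $x_1$. Otherwise Lemma
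\ref{framelem} and (\ref{coveq}) allow us to assume $x_j=e_j$ for
$j\geq2$. Let $Y$ be their span, so that $Y^\perp/Y=R_1$. The tuple is
isotropic if and only if $x_1\in Y^\perp$ and $Q(x_1)=0$. In this case the
only minors $\det U_I$ which can be non--zero are the coordinates $u_1$ and
$v_1$ of $x_1$. So as a function of $x_1$, $\varphi$ is induced from the
function of genus one. It therefore has Fourier eigenvalue $\gamma$.

{\em Primitivity.} Let $H$ be simple and isotropic and let
$x\in(H^\perp)^g$. We may assume that the coset $x+H^g$ contains a frame,
and then that $x=e$. An element of $H$ is orthogonal to all $e_i$, so it
has the form $(u,0,w)$. It is isotropic, so $w=0$ by Lemma \ref{normlem}.
Thus $H$ lies in the span of $x$. After replacing $x$ by a suitable $xA$,
which changes the sum at most by a sign, we have $H=\p^{n-1}x_1$. By
(\ref{azeroeq}), multiplying the first entry by $a_0$ permutes the coset
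and changes the sign of $\varphi$. So the sum is zero.

{\em Isometries.} Let $\alpha$ be an isometry of $R_g$. By (\ref{coveq}) we
are free to compose it with elements of $\Orth(\Lambda)$. Since
$\alpha e'$ is a frame, we may assume $\alpha e'=e'$. Then
$U(\alpha e)=1$, so by Lemma \ref{framelem}(2) we may also assume
$\alpha e=e$. Now $\alpha$ preserves the coordinates $u$ and $v$, and hence
it preserves $\varphi$.

Finally, replacing $c$ by $a_0c$ changes the sign of $\gamma$.
\end{proof}

\begin{df}
The {\it fundamental module} $D_g^{\chi,\gamma}$ is $0$ for the type
$(1,1)$, it is $U_g$ for the type $(1,-1)$, and for $\chi\neq1$ it is $R_g$
with $c$ chosen so as to give $\gamma$. We denote its invariant by
$\varphi_g^{\chi,\gamma}$.
\end{df}

\section{Doubling and the classification}
We now show that the vectors of Section 2 account for all invariants,
first at one prime and then globally.

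\subsection{The local case}
\begin{thm}\label{localthm}
Let $D$ be a finite quadratic $\O$--module.
\begin{enumerate}
\item $\Inv_g(D)$ is spanned by the vectors
$\Ind_H(\varphi_g^{\chi,\gamma}\circ\alpha)$, where $H\subset D$ is
isotropic and $\alpha:H^\perp/H\to D_g^{\chi,\gamma}$ is an isometric
isomorphism. At most one type $(\chi,\gamma)$ occurs.
\item $\Inv_g(D_g^{\chi,\gamma})=\C\,\varphi_g^{\chi,\gamma}$.
\end{enumerate}
\end{thm}

\begin{proof}
Each of the listed vectors is a non--zero invariant, and so its type is
the type of $D$. It remains to show that they span. Let $f\neq0$ be an
invariant and let $(\chi,\gamma)$ be the type of $D$. Abbreviate
$D_0=D_g^{\chi,\gamma}$ and $\varphi=\varphi_g^{\chi,\gamma}$. On
$(D\oplus D_0^-)^g$ consider
$$
\Phi(x,y)=f(x)\overline{\varphi(y)}.
$$
The operators of $D_0^-$ are the complex conjugates of those of $D_0$. By
(\ref{typeeq}), $\FT_i$ multiplies $\Phi$ by $\gamma\bar\gamma=1$ and
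$A\in\GL_g(\O)$ multiplies it by $\chi(\det A)^2=1$. The $T_b$ fix $\Phi$
as well. So Theorem \ref{NRSthm} gives $\Phi=\sum_Lc_L1_{L^g}$ with
$L\subset D\oplus D_0^-$ self--dual and isotropic. Multiplying by
$\varphi(y)$ and summing over $y$ we get
\begin{equation}\label{contracteq}
\|\varphi\|^2f=\sum_Lc_Lf_L,\qquad
f_L(x)=\sum_{y:\,(x,y)\in L^g}\varphi(y).
\end{equation}

Fix $L$ and set $H=L\cap D$ and $H_0=L\cap D_0^-$. Both are isotropic.
Since $L=L^\perp$, the projections of $L$ to the two summands are $H^\perp$
and $H_0^\perp$. The index set of the sum defining $f_L(x)$ is therefore
empty or a coset of $H_0^g$ in $(H_0^\perp)^g$. If $H_0\neq0$, then $f_L=0$
because $\varphi$ is primitive. If $H_0=0$, then $L$ is the graph of a
surjection $H^\perp\to D_0$ with kernel $H$. It preserves $Q$ because $L$
is isotropic. So it defines an isometric isomorphism $\alpha$, and
$f_L=\Ind_H(\varphi\circ\alpha)$. Now (1) follows from (\ref{contracteq}).

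For $D=D_0$ a comparison of orders forces $H=0$. By Propositions
\ref{unramprop} and \ref{ramprop} we have $\varphi\circ\alpha=\pm\varphi$,
which proves (2).
\end{proof}

\begin{rmk}
The theorem holds for any choice of $E$, $\pi$ and $c$ giving the required
type. Two choices yield modules which are subquotients of each other. So up
to isomorphism $D_g^{\chi,\gamma}$ is the unique smallest module with a
non--zero invariant of genus $g$ and type $(\chi,\gamma)$.
\end{rmk}

\begin{rmk}
For $F=\Q_p$ and $g=1$ we recover the list of \cite{MS}. Apart from $0$
there is one module of order $p^4$. For odd $p$ there are two more, of
order $p^3$. For $p=2$ there are two of order $4^3$ and four of order
$8^3$, coming from the characters of conductor $4$ and $8$.
\end{rmk}

\subsection{The global case}\label{globalpar}
We call a finite quadratic $\O_K$--module {\it $g$--fundamental} if each of
its primary components is isomorphic to some $D_g^{\chi,\gamma}$. By
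(\ref{tensoreq}) its space of invariants is a line, spanned by the product
$\varphi$ of the functions (\ref{unrameq}) and (\ref{rameq}) of its
non--zero components.

\begin{thm}\label{globalthm}
Let $K$ be a number field, $D$ a finite quadratic $\O_K$--module and
$g\geq1$. Then $\Inv_g(D)$ is spanned by the vectors $\Ind_H\varphi$, where
$H$ runs through the isotropic submodules for which $H^\perp/H$ is
$g$--fundamental. All these subquotients are isomorphic, and
$\Inv_g(D)\neq0$ if and only if there is one.
\end{thm}

\begin{proof}
An isotropic submodule is the sum of its primary components, and $\Ind_H$
is the tensor product of the local inductions. So the claim follows from
(\ref{tensoreq}) and Theorem \ref{localthm}.
\end{proof}

The first part of the following corollary was proved for $\SL_2(\Z)$ in
\cite{ES}.

\begin{cor}
\mbox{}
\begin{enumerate}
\item $\Inv_g(D)$ has a basis of integer valued functions.
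\item If $D$ can be generated by $2g$ elements, then $\Inv_g(D)$ is spanned
by the functions $1_{H^g}$ with $H$ self--dual and isotropic. For every $K$
and $g$ this fails for some module with $2g+1$ generators.
\end{enumerate}
\end{cor}

\begin{proof}
The vectors $\Ind_H\varphi$ are integer valued. A non--zero fundamental
module needs at least $2g+1$ generators, and over $\O$ the number of
generators does not grow on passing to a subquotient. At an odd prime
$R_g$ is a vector space of dimension $2g+1$ over $k$. It has an invariant
but no self--dual submodule.
\end{proof}

\subsection{Jacobi forms of singular weight}\label{jacobipar}
Let $K$ be totally real and let $L$ be a totally positive definite
$\O_K$--lattice of even rank $r$ with $Q(L)\subset\d^{-1}$. Put
$L^\#=\{y\in KL:B(y,L)\subset\d^{-1}\}$ and $D=L^\#/L$. For
$f\in\C[D^g]$ set
$$
\vartheta_{L,f}(\tau,z)=\sum_{y\in(L^\#)^g}f(y)\exp\Big(2\pi i\Tr_{K/\Q}
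\big(\tfrac12\textstyle\sum_{j,l}\tau_{jl}B(y_j,y_l)+\sum_jB(y_j,z_j)\big)\Big).
$$
Here $\tau$ lies in the Hilbert--Siegel half space of degree $g$ and
$z\in(L\otimes_\Z\C)^g$. Let $J_g(L)$ be the space of holomorphic Jacobi
forms for $\Sp_{2g}(\O_K)$ of index $L$, parallel weight $r/2$ and trivial
character.

\begin{cor}\label{jacobicor}
$J_g(L)$ is spanned by the series $\vartheta_{M,\varphi}$, where $M$ runs
through the lattices $L\subset M\subset L^\#$ with $Q(M)\subset\d^{-1}$ for
which $M^\#/M$ is $g$--fundamental.
\end{cor}

\begin{proof}
We identify $J_g(L)$ with $\Inv_g(D)$ by the usual argument, see
\cite{Sk1,Bo}. The map $f\mapsto\vartheta_{L,f}$ is injective. In weight
$r/2$ the translation $\tau\mapsto\tau+b$ acts on $f$ by $T_b$. By Poisson
summation $\tau\mapsto-\tau^{-1}$ acts by a scalar multiple of
$\FT^{\pm1}$. The translations and their conjugates under this inversion
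generate $\Sp_{2g}(\O_K)$. This is classical for $\SL_2(\Z)$, and otherwise
it is proved in \cite{Va} for $g=1$ and in \cite{BMS} for $g\geq2$. So
$\Sp_{2g}(\O_K)$ acts on the theta series through $W_g(D)$.

The group $W_g(D)$ is finite. Indeed it normalizes a finite Heisenberg
group acting irreducibly on $\C[D^g]$, so it is finite modulo scalars, and
its determinants are roots of unity of bounded order. The coefficients in
the theta decomposition of an element of $J_g(L)$ are thus holomorphic
modular forms of weight $0$ for a subgroup of finite index. Hence they are
constant, and $J_g(L)=\{\vartheta_{L,f}:f\in\Inv_g(D)\}$.

The isotropic submodules of $D$ are the $H=M/L$. For these
$H^\perp/H=M^\#/M$ and $\vartheta_{L,\Ind_H\varphi}=\vartheta_{M,\varphi}$.
Now apply Theorem \ref{globalthm}.
\end{proof}

\section{Twisting by characters}
It remains to find the lines in $\C[D^g]$ which are stable under $W_g(D)$.
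By the Chinese remainder theorem the global group is generated by the
local ones acting on the tensor factors. So we again work over $\O$.

\subsection{The possible characters}
Let $f$ span a stable line. It is an eigenvector of all $T_b$, so all
tuples $x$ in its support define the same quadratic form
$t(a)=Q(\sum a_ix_i)$ on $\O^g$. We call $t$ the {\it form} of the line.

\begin{prop}\label{formprop}
A stable line with $t=0$ consists of invariants. If $t\neq0$, we are in one
of the following cases.
\begin{enumerate}
\item $g=1$, $q=3$ and $t(a)=t_0a^2$ with $\p\,t_0=0$.
\item $g=1$, $F=\Q_2$ and $t(a)=t_0a^2$ with $8t_0=0$.
\item $g=1$, $q=2$, $F\neq\Q_2$ and $t(a)=t_0a^2$ with $\p^2t_0=0$.
\item $g=2$, $q=2$ and $t(a)=\pi^{-1}(a_1^2+a_1a_2+a_2^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{bruhateq}) and the last paragraph of the proof of Proposition
\ref{typeprop}, the line is stable under the $\FT_i$ and under
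$\GL_g(\O)$. The first claim now follows from Remark \ref{supportrem}.
Moreover $t$ is $\GL_g(\O)$--invariant, so it takes a single value $t_0$ on
all vectors outside $\p\O^g$. In particular $B(x_i,x_j)=-t_0$ for $i\neq j$,
and $t_0$ determines $t$.

For $g\geq3$ we get $t_0=Q(x_1+x_2+x_3)=0$. For $g=2$, evaluating
$Q(x_1+ax_2)$ gives $(a^2-a)t_0=0$ for all $a\in\O$. So $t_0\neq0$ requires
$q=2$ and $\p\,t_0=0$. For $g=1$ we have $(a^2-1)t_0=0$ for all units $a$.
So $t_0\neq0$ requires $q\leq3$. The stated bounds follow by taking $a=3$
if $F=\Q_2$ and $a=1+\pi$ otherwise.
\end{proof}

\subsection{Reduction to invariants}
For $\SL_2(\Z)$ Skoruppa \cite{Sk1} treats characters by adding a small
auxiliary module. We use the same device. For each $t$ in Proposition
\ref{formprop} we give a module $D_t$ and a vector $f_t$ spanning a stable
line with form $t$. Forms add under tensor products, so it suffices to do
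this for a set of additive generators.
\begin{enumerate}
\item Take $D_t=k$ with $Q(x)=t_0x^2$, and $f_t=\delta_1-\delta_{-1}$.
\item For $t_0=1/8$ take $D_t=\Z/4\Z$ with $Q(x)=x^2/8$, and
$f_t=\delta_1-\delta_{-1}$.
\item Here $\O/\p^2=\FF_2[\epsilon]$ with $\epsilon^2=0$. For
$\p\,t_0\neq0$ take $D_t=\FF_4[\epsilon]$ with $Q(x)=t_0x\bar x$. The
elements of norm one form the group $C=\FF_4^*\times\{1,1+\epsilon\}$. Let
$f_t$ be its character of order two, extended by zero.
\item Take $D_t=\FF_4$ with $Q(x)=\pi^{-1}x\bar x$. Its isometry group
$S_3$ acts simply transitively on the ordered bases. Let $f_t$ be the sign
function on the ordered bases, extended by zero.
\end{enumerate}

In each case the line is stable because it is cut out by isometries. In
(1) and (2) it is the space of odd functions. In (4) it is the space of
functions transforming by the sign of $S_3$, as a pair which is not a basis
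is fixed by a transposition. In (3) it is the space of functions which
transform under $C$ by $f_t$ and are fixed by conjugation. Indeed
$1+\epsilon$ fixes every non--unit, and the units outside $C$ form the
orbit of an element $x=1+\epsilon\omega$ with $\bar x=(1+\epsilon)x$.

\begin{thm}\label{charthm}
Let $t\neq0$ be as in Proposition \ref{formprop}. The sum of the stable
lines with form $t$ in $\C[D^g]$ is spanned by the functions
$$
x\longmapsto\sum_{y\in D_t^g}(\Ind_H\varphi)(x,y)\,f_t(y),
$$
where $H$ runs through the isotropic submodules of $D\oplus D_t^-$ for
which $H^\perp/H$ is $g$--fundamental.
\end{thm}

\begin{proof}
An invariant $\Phi$ of $D\oplus D_t^-$ is the kernel of a linear map
$\C[D_t^g]\to\C[D^g]$ which commutes with all $T_b$ and $\FT^{-1}T_b\FT$.
So the image of $f_t$ is zero or spans a stable line with form $t$.
Conversely let $f$ span such a line. Then $\Phi=f\otimes\overline{f_t}$ is
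supported on isotropic tuples and is an eigenvector of $\FT$. Hence it is
invariant, and it maps $f_t$ to $\|f_t\|^2f$. The claim follows from
Theorem \ref{localthm} applied to $D\oplus D_t^-$.
\end{proof}

\end{document}
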